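\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newcommand{\Z}{\ensuremath{\mathbb Z}}
\newcommand{\head}[1]{\par\vspace{0.2cm}\noindent{\bf #1}}
\newcommand{\hex}{%
\foreach \n/\a in {0/210,1/150,2/90,3/30,4/330,5/270}
 {\node[v] (n\n) at (\a:2) {$\n$};}
\draw (n0)--(n1)--(n2)--(n3)--(n4)--(n5)--(n0);}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Surface cubications mod flips: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short combinatorial proof of Funar's theorem that the marked
cubications of a compact surface $\Sigma$ with a given boundary, modulo flips
and isotopy, are in bijection with
$\Z/2\Z\oplus H_1(\Sigma,\partial\Sigma;\Z/2\Z)$.
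\end{abstract}

\section{Introduction and statements}

{\bf Marked cubications.}
Let $\Sigma$ be a compact connected surface, which may be non-orientable and
may have boundary. We work in the PL category. A {\em decomposition} of
$\Sigma$ presents it as a finite set of polygons, called faces, with some of
their sides glued in pairs. We identify a decomposition with its graph of
vertices and edges in $\Sigma$. A {\em marked cubication}, or simply a
cubication, is a decomposition whose faces are all squares. As in \cite{F08},
two squares may share several sides, and two sides of one square may be glued
together.

To {\em prescribe the boundary} is to fix the set $B\subset\partial\Sigma$ of
boundary vertices. This set meets every boundary circle. Counting the sides of
the squares shows that $|B|$ must be even, and we assume this from now on.
Isotopies fix $\partial\Sigma$ pointwise unless they are called {\em free}.

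\head{Habegger's problem.}
Split the boundary of the $3$-cube into two disks $\Delta$ and $\Delta'$ which
are unions of faces. A {\em flip} replaces a copy of $\Delta$ in a cubication
by $\Delta'$. The interior of the copy is embedded, while its boundary may have
identifications. Two cubications are {\em flip equivalent} if they are related
by flips and isotopies. Flips exist in every dimension, and Habegger asked
whether they connect all cubications of a PL manifold
(\cite{Kir}, Problem 5.13). Funar found obstructions in \cite{F99}, and
determined the equivalence classes for surfaces in \cite{F08}.

\head{Earlier proofs.}
The proof in \cite{F08} passes to the curves dual to a cubication. It
constructs an immersed cobordism in $\Sigma\times[0,1]$ by cancelling branch
points, slices it by Morse theory, and converts the resulting transitions into
flips while maintaining a family of auxiliary circles.

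The cases of the sphere and the disk go back to Thurston \cite{Th} and to Bern,
Eppstein and Erickson \cite{BEE}, who use cubications of the $3$-ball. For
closed orientable surfaces, Funar observed that the classification also follows
from a theorem of Nakamoto and Ota \cite{NO} on diagonal transformations.
Adiprasito and Liu \cite{AL} have since proved, in all dimensions, that flip
equivalence amounts to cobordism of the dual immersions. They use shellable
subdivisions of a cubical cobordism, and the cobordism group has to be computed
separately. Recently Korablev \cite{Ko} showed that all cubications of a
surface become equivalent if a non-local subdivision move is added to the flips.

\head{The main result.}
We give a new proof of the following theorem.

\begin{theorem}[Funar]\label{main}
The flip equivalence classes of marked cubications of $\Sigma$ with prescribed
boundary are in bijection with
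$\Z/2\Z\oplus H_1(\Sigma,\partial\Sigma;\Z/2\Z)$.
\end{theorem}

The proof superposes the two given cubications and cuts the surface open to a
polygon, where the problem comes down to counting black and white vertices. It
treats all surfaces at once. Its only topological inputs are general position
for graphs, the Alexander trick and basic cellular cohomology. No result of the
papers above is used.

\head{Sources of the method.}
Diagonal slides and the parity of cycles come from the work of Nakamoto
\cite{Na1,Na2}. That a slide is a product of flips was shown in \cite{F08},
Section 5; we include a derivation. Lemma \ref{count} adapts the usual argument
for the diagonals of a polygon, a version of which for squares is in \cite{Ma},
Section 4.6. Passing to a common refinement is a standard device for
triangulations; see \cite{Ne}, Section 6. The point here is that a mod $2$
cocycle makes this device work for squares.

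\section{Outline of the proof}

{\bf The four flips.}
We keep the names used in \cite{F08}. The flip $b_1$ replaces one face of the
cube by the other five, and $b_2$ replaces two adjacent faces by the other
four. The flip $b_3$ replaces the three faces at a vertex by the other three,
and $b_{3,1}$ does the same for three faces in a row. Every flip is one of
these or an inverse of one.

\head{The invariants.}
All coefficients are in $\Z/2\Z$. Let $G$ be a decomposition with boundary
vertices $B$. A cocycle on $G$ is a function on the edges whose sum around each
face is zero. The group $H^1(\Sigma,B)$ consists of the cocycles modulo the
coboundaries $\delta f$, where $f$ is a function on the vertices which vanishes
on $B$. A class is determined by its values on the edge paths of $G$ that are
closed or have both ends in $B$.

For a cubication $C$, let $n(C)\in\Z/2\Z$ be the number of squares mod $2$,
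called the {\em parity} of $C$. Let $w(C)\in H^1(\Sigma,B)$ be the class of the
cocycle equal to $1$ on every edge. Thus $w(C)$ records the lengths of paths
mod $2$, and it lies in
\[ W=\{w\in H^1(\Sigma,B)\ :\ w(e)=1 \mbox{ for every boundary edge } e\}. \]

Say that $C$ {\em contains} $G$ if every edge of $G$ is an edge of $C$. In that
case $w(C)$ can be read off from $G$. Two cubications related by a flip both
contain the decomposition in which $\Delta$ is a single face, so they have the
same $w$. They have the same parity because a flip trades $k$ squares for
$6-k$. Isotopies also preserve $n$ and $w$. We will prove the following precise
form of Theorem \ref{main}.

\begin{theorem}\label{precise}
The map $C\mapsto(n(C),w(C))$ induces a bijection from the flip equivalence
classes of cubications with boundary vertices $B$ onto $\Z/2\Z\times W$. The
set $W$ is a non-empty affine space over $H^1(\Sigma,\partial\Sigma)$.
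\end{theorem}

Theorem \ref{main} follows, since $H^1(\Sigma,\partial\Sigma)$ is the dual of
the finite-dimensional vector space $H_1(\Sigma,\partial\Sigma)$ and hence is
isomorphic to it.

\head{Two auxiliary moves.}
Two distinct squares with a common edge form a hexagon with one long diagonal.
A {\em slide} replaces this diagonal by one of the other two. A
{\em trisection} of an interior edge $e$ adds two edges parallel to $e$, one on
each side, and then divides $e$ into three edges. The two thin faces created in
this way are squares.

\begin{proposition}\label{local}
Slides and trisections are products of flips.
\end{proposition}

This is a finite check, carried out in Section \ref{moves} independently of the
rest. The proof then has two steps. An {\em odd subdivision} of a cubication is
a decomposition obtained by dividing each interior edge into an odd number of
edges.

\begin{proposition}\label{common}
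Two cubications of the same parity which contain a common decomposition are
flip equivalent.
\end{proposition}

\begin{proposition}\label{overlay}
Suppose that $w(C_0)=w(C_1)$. Then, after an isotopy of $C_1$, there are
cubications of both parities which contain an odd subdivision $G_0$ of $C_0$
together with an odd subdivision $G_1$ of $C_1$.
\end{proposition}

These statements give the injectivity in Theorem \ref{precise}. Indeed, let
$C_0$ and $C_1$ have the same invariants. Take a cubication $C$ as in
Proposition \ref{overlay}, with the same parity as $C_0$ and $C_1$. Successive
trisections turn $C_i$ into a cubication $C_i'$ which contains $G_i$. Since $C$
also contains $G_i$, Proposition \ref{common} applies to $C_i'$ and $C$.
Writing $\sim$ for flip equivalence, we get
\[ C_0\sim C_0'\sim C\sim C_1'\sim C_1. \]
The remaining assertions of Theorem \ref{precise} are proved in Section
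\ref{realize}.

\section{Cubications with a common decomposition are flip equivalent}

\subsection{Slides in a disk}

The graph of a cubication of a disk is bipartite. We color its vertices black
and white, fixing once and for all the color of one boundary vertex. If there
are $2k$ boundary edges and $m$ interior vertices, Euler's formula shows that
\begin{equation}\label{euler}
\mbox{the number of squares is } m+k-1.
\end{equation}
Slides keep the vertices and their colors.

\begin{lemma}\label{join}
Let $u$ and $v$ be vertices of opposite colors in a cubication of a disk. After
a sequence of slides, $u$ and $v$ are joined by an edge.
\end{lemma}

\begin{proof}
Choose distinct squares $s_1,\dots,s_\ell$ such that $u\in s_1$,
$v\in s_\ell$, and consecutive squares share an edge. Suppose that $\ell>1$.
Every corner of the hexagon formed by $s_1$ and $s_2$ is an end of a long
diagonal. So, after at most one slide, both squares of this hexagon contain
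$u$. One of them shares an edge with $s_3$, or contains $v$ if $\ell=2$. This
gives a shorter chain. When $\ell=1$, the vertices $u$ and $v$ are corners of
opposite colors of one square, and so they are adjacent.
\end{proof}

\begin{lemma}\label{count}
Let $D_0$ and $D_1$ be cubications of a disk with the same boundary, the same
number of black interior vertices and the same number of white interior
vertices. Then they are related by slides and an isotopy.
\end{lemma}

\begin{proof}
By the Alexander trick, it suffices to make them isomorphic by a map which is
the identity on the boundary. We use induction on $2m+k$.

Suppose that $m>0$, and say that there are white interior vertices. Fix a black
boundary vertex $u$. By Lemma \ref{join}, we may assume that in each $D_i$ an
edge joins $u$ to a white interior vertex. Cut each $D_i$ open along this edge
and match the two slits. We obtain two cubications of a $(2k+2)$-gon which
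satisfy the hypothesis and have $m-1$ interior vertices. Apply the induction
hypothesis and close the slits.

Suppose that $m=0$. By (\ref{euler}) we have $k\geq2$, and if $k=2$ each $D_i$
is a single square. If $k\geq3$, fix two boundary vertices three steps apart.
By Lemma \ref{join}, we may assume that they are joined by an edge in each
$D_i$. This edge is interior. It cuts off a quadrilateral without interior
vertices, which is a single square. Apply the induction hypothesis to the
remaining $(2k-2)$-gon.
\end{proof}

\subsection{Balancing the colors}

\begin{lemma}\label{disk}
Two cubications of a disk with the same boundary and the same parity are flip
equivalent.
\end{lemma}

\begin{proof}
After applying $b_1$ to both, we may assume that both have interior edges.
Record the numbers of black and white interior vertices as a vector in $\Z^2$.
A trisection adds $(1,1)$ to this vector. A flip $b_1$ creates two black and
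two white vertices, all of degree three, and a flip $b_3$ at one of these white
vertices replaces it by a black one. Together these two flips add $(3,1)$. Both
operations can be repeated as often as we like.

By (\ref{euler}), the vectors of our two cubications differ by a vector whose
coordinates have even sum. Such a vector has the form
$\alpha(1,1)+\beta(3,1)$ with $\alpha,\beta\in\Z$. Perform the first operation
$|\alpha|$ times and the second $|\beta|$ times, on one cubication or the other
according to the sign. The two vectors are now equal, and Lemma \ref{count} and
Proposition \ref{local} finish the proof.
\end{proof}

\subsection{Proof of Proposition \ref{common}}

Let $G$ be the common decomposition, and choose a spanning tree of its dual
graph. Gluing the faces of $G$ only along the edges dual to this tree gives a
polygon $P$. The surface $\Sigma$ is obtained from $P$ by gluing sides in
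pairs. The two cubications lift to cubications of $P$ with the same boundary
and the same parity, and these are flip equivalent by Lemma \ref{disk}. Flips
in $P$, and isotopies fixing $\partial P$, descend to $\Sigma$. \qed

\section{Cocycles and common refinements}

\subsection{Realizing the invariants}\label{realize}

\begin{lemma}\label{fill}
Let $G$ be a decomposition with boundary vertices $B$, and let $c$ be a cocycle
on $G$ equal to $1$ on the boundary edges. Let $G^c$ be obtained by dividing in
two every edge on which $c=0$. Then $G^c$ is contained in cubications of both
parities, and these have $w=[c]$.
\end{lemma}

\begin{proof}
The length in $G^c$ of an edge path of $G$ is congruent mod $2$ to the sum of
$c$ along it. Hence every face of $G^c$ has an even number of sides. Joining
the center of each face to every second corner gives a cubication, and its
class is $[c]$. To change the parity, split one square in two by a path of two
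edges between opposite corners.
\end{proof}

Now fix a decomposition $G$ with boundary vertices $B$, for instance a standard
polygon presentation of $\Sigma$ with its boundary edges subdivided. Every
class in $W$ is represented by a cocycle as in Lemma \ref{fill}. This proves
the surjectivity in Theorem \ref{precise}.

To see that $W$ is non-empty, give the value $1$ to the boundary edges and $0$
to the other edges. Since $|B|$ is even, an even number of faces have odd sum.
Join these faces in pairs by paths in the dual graph, and add $1$ to an edge
each time it is crossed. The result is a cocycle whose class is in $W$. Any
other element of $W$ is obtained by adding a cocycle which vanishes on the
boundary edges, taken modulo the $\delta f$ with $f|_B=0$. These cocycles
modulo these coboundaries form the group $H^1(\Sigma,\partial\Sigma)$.

\subsection{Proof of Proposition \ref{overlay}}

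Isotope $C_1$ so that, in the interior of $\Sigma$, the two graphs meet only in
finitely many transverse crossings of edges. We may also arrange that the two
graphs do meet. Let $G=C_0\cup C_1$, with the crossings as additional vertices.
Since $C_1$ is connected and meets $C_0$, every point of $C_1$ inside a square
of $C_0$ is joined within $C_1$ to the boundary of that square. So $G$ cuts
each square into polygons, and $G$ is a decomposition.

Represent the class $w(C_0)=w(C_1)$ by a cocycle $c$ on $G$. Summing $c$ along
each edge of $C_i$ gives a cocycle on $C_i$ which represents $w(C_i)$. It
therefore equals $1+\delta f_i$, where $f_i$ is a function on the vertices of
$C_i$ which vanishes on $B$. The two cubications have no interior vertex in
common, so $f_0$ and $f_1$ extend to a single function $f$ on the vertices of
$G$. Replace $c$ by $c+\delta f$. Now $c$ has sum $1$ along every edge of $C_0$
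and along every edge of $C_1$.

In particular $c=1$ on the boundary edges, and every interior edge of $C_0$ or
$C_1$ is divided into an odd number of edges in $G^c$. The cubications given by
Lemma \ref{fill} are thus as required. \qed

\subsection{Free isotopies}

Funar also states his classification in terms of the dual curves, which join
the midpoints of opposite sides in each square. Let
$j_1(C)\in H_1(\Sigma,\partial\Sigma)$ be their homology class. They have one
double point in each square, so his second invariant, the number of double
points mod $2$, is $n(C)$.

\begin{corollary}[\cite{F08}, Theorem 2.1]\label{free}
Two marked cubications are related by flips and free isotopies if and only if
they have the same $n$, the same $j_1$, and the same number of edges on each
boundary circle.
\end{corollary}

\begin{proof}
The dual curves cross each edge once. So $j_1(C)$ corresponds, under
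Poincar\'e--Lefschetz duality, to the image of $w(C)$ in $H^1(\Sigma)$, and the
conditions are necessary.

Conversely, suppose that $C_0$ and $C_1$ satisfy them. After a free isotopy
they have the same boundary vertices $B$. The difference $w(C_0)-w(C_1)$ maps
to zero in $H^1(\Sigma)$. Hence there is a function $g:B\to\Z/2\Z$ such that
this difference has the value $g(a)+g(b)$ on every path from $a\in B$ to
$b\in B$. It vanishes on boundary edges, so $g$ is constant on each boundary
circle.

Rotate a boundary circle $S$ through one edge, by a free isotopy of $C_1$
supported in a collar of $S$. This changes the value of $w(C_1)$ on a path by
the number of its ends on $S$. Doing so for each circle on which $g=1$ makes
$w(C_1)$ equal to $w(C_0)$, and Theorem \ref{precise} applies.
\end{proof}

\begin{remark}
The two kinds of isotopy give the same classes when $\partial\Sigma$ is empty
or connected, but not in general. An annulus with given boundary has four
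classes if the boundary is fixed, as in Theorem \ref{main}, and two if it may
rotate, as in Corollary \ref{free}.
\end{remark}

\section{Slides and trisections}\label{moves}

It remains to prove Proposition \ref{local}. We work in a model square or
hexagon, so identifications along its boundary play no role. A square is
written as the cyclic list of its corners.

\head{Trisections.}
Let the edge to be trisected be the side $01$ of a square $0123$. The flip
$b_1$ replaces this square by
\[ 01yx,\quad 12zy,\quad 23tz,\quad 30xt,\quad xyzt. \]
The inverse of $b_2$ replaces the last four of these by two squares $0123$ and
$01yx$, which meet along a new edge $01$. The path $0xy1$ now runs between two
parallel edges $01$. Up to isotopy, this is the trisection.

\head{Slides.}
Start with the hexagon $012345$ and its diagonal $03$, and perform the five
flips below. In each row the six squares are the faces of a cube.

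\begin{center}
\begin{tabular}{|c|l|l|}\hline
flip & squares removed & squares inserted\\ \hline
$b_2$ & $0123,\ 3450$ & $501p,\ 12qp,\ 234q,\ 45pq$\\
$b_3$ & $501p,\ 12qp,\ 45pq$ & $012r,\ 2q4r,\ 450r$\\
$b_1$ & $012r$ & $01yx,\ 12zy,\ 2rtz,\ r0xt,\ xyzt$\\
$b_{3,1}$ & $xyzt,\ 2rtz,\ 2q4r$ & $yz2q,\ xyq4,\ x4rt$\\
$b_3$ & $234q,\ xyq4,\ yz2q$ & $34xs,\ xyzs,\ z23s$\\ \hline
\end{tabular}
\end{center}

\begin{center}
\begin{tikzpicture}[scale=0.75,
 v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=3.1mm,
 font=\scriptsize}]
\begin{scope}
\hex
\draw (n0)--(n3);
\end{scope}
\begin{scope}[shift={(5.2,0)}]
\draw[->] (-3,0)--node[above]{$b_2$}(-2.2,0);
\hex
\node[v] (p) at (-0.6,-0.35) {$p$};
\node[v] (q) at (0.6,0.35) {$q$};
\draw (n1)--(p)--(n5) (n2)--(q)--(n4) (p)--(q);
\end{scope}
\begin{scope}[shift={(10.4,0)}]
\draw[->] (-3,0)--node[above]{$b_3$}(-2.2,0);
\hex
\node[v] (r) at (0,-1.4) {$r$};
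\node[v] (q) at (0.8,0.55) {$q$};
\draw (n0)--(r)--(n4) (r)--(n2) (n2)--(q)--(n4);
\end{scope}
\begin{scope}[shift={(0,-4.8)}]
\draw[->] (-3,0)--node[above]{$b_1$}(-2.2,0);
\hex
\node[v] (r) at (0,-1.4) {$r$};
\node[v] (q) at (0.8,0.55) {$q$};
\node[v] (x) at (-1.2,-0.5) {$x$};
\node[v] (y) at (-1.2,0.6) {$y$};
\node[v] (z) at (-0.45,1.1) {$z$};
\node[v] (t) at (-0.45,-0.75) {$t$};
\draw (n0)--(r)--(n4) (r)--(n2) (n2)--(q)--(n4);
\draw (x)--(y)--(z)--(t)--(x) (x)--(n0) (y)--(n1) (z)--(n2) (t)--(r);
\end{scope}
\begin{scope}[shift={(5.2,-4.8)}]
\draw[->] (-3,0)--node[above]{$b_{3,1}$}(-2.2,0);
\hex
\node[v] (r) at (0,-1.4) {$r$};
\node[v] (t) at (0,-0.8) {$t$};
\node[v] (x) at (0,-0.2) {$x$};
\node[v] (y) at (-0.8,0.55) {$y$};
\node[v] (z) at (0,1.2) {$z$};
\node[v] (q) at (0.8,0.55) {$q$};
\draw (n0)--(r)--(n4) (n0)--(x)--(n4) (r)--(t)--(x)--(y)--(z)--(n2);
\draw (y)--(n1) (y)--(q) (n2)--(q)--(n4);
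\end{scope}
\begin{scope}[shift={(10.4,-4.8)}]
\draw[->] (-3,0)--node[above]{$b_3$}(-2.2,0);
\hex
\node[v] (r) at (0,-1.4) {$r$};
\node[v] (t) at (0,-0.8) {$t$};
\node[v] (x) at (0,-0.2) {$x$};
\node[v] (y) at (-0.8,0.55) {$y$};
\node[v] (z) at (0,1.2) {$z$};
\node[v] (s) at (0.8,0.55) {$s$};
\draw (n0)--(r)--(n4) (n0)--(x)--(n4) (r)--(t)--(x)--(y)--(z)--(n2);
\draw (y)--(n1) (x)--(s)--(z) (s)--(n3);
\end{scope}
\end{tikzpicture}
\end{center}

\noindent
The final cubication consists of the eight squares
\[ 01yx,\ 34xs,\qquad 12zy,\ z23s,\qquad r0xt,\ x4rt,\qquad xyzs,\qquad 450r. \]
It is invariant under the reflection $0\leftrightarrow4$,
$1\leftrightarrow3$, $y\leftrightarrow s$, which takes the diagonal $03$ to the
diagonal $14$. So the mirror images of the five flips lead from the diagonal
$14$ to the same cubication. Hence the slide from $03$ to $14$ is a product of
ten flips, and by symmetry so is every slide. This proves Proposition
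\ref{local} and completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The proof produces an explicit sequence of flips on every compact surface, as
was asked for in \cite{F08}, Section 2. Suppose that the superposition
$C_0\cup C_1$ has $N$ edges. Then all the cubications used have $O(N)$ squares,
and the trisections and the balancing of colors take $O(N)$ flips. Lemma
\ref{count} calls Lemma \ref{join} $O(N)$ times, at a cost of $O(N)$ slides
each. So $O(N^2)$ flips suffice.
\end{remark}

\end{document}
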